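\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Wh}{\operatorname{Wh}^{\operatorname{Top}}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\title{Units and the Whitehead spectrum of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hesselholt determined the homotopy groups of the topological Whitehead
spectrum of the circle through degree three by a long calculation in
topological cyclic homology. We give a short proof of his theorem. An
argument with elementary matrices shows that these groups are generated
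by three families of classes made from units of the ring spectrum
$\Sph[x^{\pm1}]$, and the trace to the stable homotopy of the free loop
space shows that the classes are linearly independent over $\Z/2\Z$.
The proof treats all primes at once and gives explicit bases.
\end{abstract}

\section*{Introduction}

The stable space of topological pseudoisotopies of a compact manifold is
the double loop space of its topological Whitehead
space~\cite{W85,WJR}. For closed manifolds of negative curvature, work of
Farrell and Jones reduces the study of this space to the case of the
circle; the consequences for homeomorphism groups are explained in the
introduction to~\cite{H}. Put $A=\Sph[x^{\pm1}]$, where $\Sph$ is the
sphere spectrum, and $R=\pi_0A=\Z[x^{\pm1}]$. The spectrum $\Wh(S^1)$ is
the cofiber of the assembly map
\[
\alpha\colon S^1_+\wedge K(\Sph)\to K(A),
\]
and we write $\Wh_q(S^1)$ for its homotopy groups. Our subject is the
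following theorem of Hesselholt~\cite[Thm.~1]{H}.

\begin{theorem}\label{main}
One has $\Wh_0(S^1)=\Wh_1(S^1)=0$, and there are canonical isomorphisms
\begin{align*}
\Wh_2(S^1)&\xrightarrow{\ \sim\ }
\bigoplus_{r\geq1}\ \bigoplus_{j\in\Z\smallsetminus2\Z}\Z/2\Z,\\
\Wh_3(S^1)&\xrightarrow{\ \sim\ }
\bigoplus_{r\geq0}\ \bigoplus_{j\in\Z\smallsetminus2\Z}\Z/2\Z
\ \oplus\
\bigoplus_{r\geq1}\ \bigoplus_{j\in\Z\smallsetminus2\Z}\Z/2\Z.
\end{align*}
\end{theorem}

The vanishing statement goes back to Anderson and Hsiang~\cite{AH}, and
the abstract structure of the group in degree two to Igusa~\cite{I}. In
degree three, the only earlier proof known to us is the one in~\cite{H}.
It passes to topological cyclic homology by Dundas' theorem and computes
the $2$-primary equivariant homotopy groups of $\THH(\Sph)$ and
$\THH(\Z)$ in a range, using results of B\"okstedt, Madsen and Rognes.
For odd primes it relies on Grunewald, Klein and Macko~\cite{GKM}. None
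of this is needed below. We use the fundamental theorem of $K$-theory for
$\Z$, the general properties of $K$-theory and the trace listed in
Sect.~\ref{units}, and classical homotopy theory. About the stable stems
we need to know only that $\pi_1\Sph$ and $\pi_2\Sph$ have order two,
with generators $\eta$ and $\eta^2$, and that $\eta^3\neq0$.

Here is the plan. An element $a\in\pi_kA$ with $k\geq1$ gives a family of
units $1+a$, and thereby a class $\langle a\rangle\in K_{k+1}(A)$. The
unit $x$ gives a class $\{x\}\in K_1(A)$. Set
\begin{equation}\label{classes}
u_n=\langle\eta x^n\rangle\in K_2(A),\qquad
v_n=\langle\eta^2x^n\rangle\in K_3(A),\qquad
w_n=u_n\cdot\{x\}\in K_3(A).
\end{equation}
These classes are annihilated by $2$. In Sects.~\ref{homology}
and~\ref{kernel} we show that they generate the kernel of the
linearization map $K_*(A)\to K_*(R)$ through degree three. In
Sect.~\ref{traces} we compute their traces. In Sect.~\ref{final} we
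conclude that those with $n\neq0$ form bases of the Whitehead groups.
The components of the isomorphisms in Thm.~\ref{main} indexed by $(r,j)$
are read off from the coefficient of $x^{2^rj}$ in the trace.

Both halves of the argument have predecessors. The analysis of
linearization through the homology of $\GL(R)$ with coefficients in
matrices is due to Waldhausen~\cite{W78}, and was carried further by
Kassel~\cite{K82,K83}. Lemma~\ref{diagonal} is a variant of a special
case of Kassel's description of the first such homology group by
Hochschild homology; we prove it directly. The idea of detecting units
by the trace is that of B\"okstedt and Waldhausen~\cite{BW}, who applied
it to $\Sph$. Schlichtkrull~\cite{S} identified the composite
$B\GL_1(B)\to\Omega^\infty\THH(B)\to\Omega^\infty B$ for commutative ring
spectra $B$, and Prop.~\ref{traceformula} is a low-degree counterpart of
his theorem with values in $\THH$ itself. It too is proved directly.
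Units of $\Sph$ also enter the odd-primary calculation of~\cite{GKM}.
What we add is the observation that the classes~\eqref{classes} make the
resulting upper and lower bounds meet.

\section{Units and the trace map}\label{units}

For a pointed space $X$, we regard the reduced stable homotopy
$\pi_*^s(X)$ as the kernel of $\pi_*(\Sigma^\infty_+X)\to\pi_*\Sph$. With
this convention, the exterior product of two reduced classes is
annihilated by both projections. An element of $\pi_q(X)$ and its image
in $\pi_q^s(X)$ carry the same name. We use the following standard facts.

\begin{enumerate}
\item[(a)] Let $B$ be a connective ring spectrum. Then
$K_0(B)=K_0(\pi_0B)$, the base point component of $\Omega^\infty K(B)$ is
naturally $B\GL(B)^+$, and block sum induces its addition
\cite{W85},~\cite[Ch.~3]{DGM}. The fundamental group of $B\GL(B)$ is
$\GL(\pi_0B)$. For $q\geq2$, it acts by conjugation on
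$\pi_qB\GL(B)=M(\pi_{q-1}B)$, the group of infinite matrices with
finitely many non-zero entries. In particular, the map
$K(B)\to K(\pi_0B)$ is $2$-connected.

\item[(b)] If $B$ is commutative, then $K(B)$ is a commutative ring
spectrum under tensor product of modules. The map
$\Sigma^\infty_+B\GL_1(B)\to K(B)$ given by the free modules of rank one
and the topological Dennis trace $\tr\colon K(B)\to\THH(B)$ are natural
ring maps; see~\cite{BGT}.

\item[(c)] For a connected pointed space $X$, the cyclic bar construction
gives an $S^1$-equivariant equivalence
$\THH(\Sph[\Omega X])\simeq\Sigma^\infty_+LX$, where $LX$ is the free
loop space. It is natural and compatible with products of spaces. The map
$\Sph[\Omega X]\to\THH(\Sph[\Omega X])$ corresponds to the inclusion of
based loops, and the composite
\[
\Sigma^\infty_+X\to\Sigma^\infty_+B\GL_1(\Sph[\Omega X])\to
K(\Sph[\Omega X])\xrightarrow{\tr}\Sigma^\infty_+LX
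\]
to the inclusion of constant loops. This is built into the construction
of the trace; see~\cite{BHM} and~\cite[Sects.~3--5]{S}.

\item[(d)] The assembly map $S^1_+\wedge K(\Z)\to K(R)$ is an
equivalence~\cite{Q,L}. In particular, the determinant identifies
$K_1(R)$ with $R^\times=\{\pm x^n\}$.
\end{enumerate}

For $r\in R^\times=\pi_1B\GL_1(A)$, let $\{r\}\in K_1(A)=K_1(R)$ be its
class. Then $\{-1\}=\eta\cdot1$, because a transposition has determinant
$-1$. On homotopy groups, the assembly map is
\begin{equation}\label{assembly}
\alpha\colon K_q(\Sph)\oplus K_{q-1}(\Sph)\to K_q(A),\qquad
(y,z)\mapsto y+z\cdot\{x\}.
\end{equation}
For $k\geq1$, translation by $1$ identifies $\pi_kA$ with
$\pi_k\GL_1(A)=\pi_{k+1}B\GL_1(A)$. We write $a\mapsto\langle a\rangle$
for the resulting homomorphism $\pi_kA\to K_{k+1}(A)$.

Let $\theta\in\pi_1^s(S^1)$ be the class of the identity map. The Hopf
construction on the multiplication of $S^1$ is the Hopf map, so
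$\theta^2=\eta\theta$ in the Pontryagin ring $\pi_*(\Sigma^\infty_+S^1)$.
This ring acts on the homotopy groups of any spectrum with $S^1$-action.
The action of $\theta$ is Connes' operator $d$, which therefore satisfies
the familiar relation $dd=\eta d$.

Finally, the topological group $LS^1$ is equivalent to its subgroup
$\Z\times S^1$ of loops $z\mapsto wz^n$, and the orbit of $z\mapsto z^n$
under rotation winds $n$ times around its component. So~(c) gives
\begin{equation}\label{THH}
\THH_*(A)=(\pi_*\Sph)[x^{\pm1}]\oplus(\pi_*\Sph)[x^{\pm1}]\,\theta,
\qquad \theta^2=\eta\theta,\quad d(x^n)=nx^n\theta,\quad
\tr\{x\}=\theta.
\end{equation}

\section{The group $H_1(\GL(R),M)$}\label{homology}

Put $G=\GL(R)$, $P=R/2R$ and $M=M(P)$, with the action
$g\cdot m=gmg^{-1}$. The $P$-module $M$ is free on the matrix units
$E_{kl}$. For $i\neq j$, let $e_{ij}\in G$ be the elementary matrix with
entry $1$ in position $(i,j)$. Since $2M=0$,
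\[
(e_{ij}-1)\cdot E_{kl}
=\delta_{jk}E_{il}+\delta_{li}E_{kj}+\delta_{jk}\delta_{li}E_{ij}.
\]
For $r\in R^\times$, let $t_i(r)$ be the diagonal matrix with $r$ in
position $i$ and $1$ elsewhere. The matrices $e_{ij}$ and $t_i(r)$
generate $G$. Indeed, the subgroup they generate contains every
elementary matrix, because $R$ is additively generated by its units, and
$K_1(R)=R^\times$.

Let $C$ be the module of $1$-chains modulo boundaries in the bar complex.
It is generated by symbols $[g,m]$ with $g\in G$ and $m\in M$, which are
$P$-linear in $m$ and satisfy
\begin{equation}\label{bar}
[gh,m]=[g,h\cdot m]+[h,m].
\end{equation}
The group $H_1(G,M)$ is the kernel of $\partial\colon C\to M$,
$\partial[g,m]=(g-1)\cdot m$. Relation~\eqref{bar} implies
\begin{equation}\label{commute}
[g,(h-1)\cdot m]=[h,(g-1)\cdot m]\qquad\text{if }gh=hg.
\end{equation}
Applied to $e_{ij}e_{jk}=e_{ik}e_{jk}e_{ij}$, with $i,j,k$ distinct, it
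gives
\begin{equation}\label{steinberg}
[e_{ij},(e_{jk}-1)\cdot m]+[e_{jk},(e_{ij}-1)\cdot m]
=[e_{ik},e_{jk}e_{ij}\cdot m].
\end{equation}

\begin{lemma}\label{diagonal}
The group $H_1(G,M)$ is generated by the cycles $[t_i(r),pE_{kk}]$ with
$i,k\geq1$, $r\in R^\times$ and $p\in P$.
\end{lemma}

\begin{proof}
Let $D\subset C$ be the span of these cycles, and $C'\subset C$ the span
of the symbols $[e_{ij},m]$. It suffices to show that $C=C'+D$ and that
$\partial$ is injective on $C'$.

By~\eqref{bar}, the first claim follows if $[t_i(r),E_{kl}]\in C'$ for
$k\neq l$. Choose $n\notin\{i,k,l\}$. Then
$E_{kl}=(e_{kn}-1)\cdot E_{nl}=(e_{nl}-1)\cdot E_{kn}$. At least one of
$e_{kn}$ and $e_{nl}$ commutes with $t_i(r)$, so~\eqref{commute} applies.

For the second claim we sort the generators $[e_{ij},E_{kl}]$ of $C'$
into three types.

(i) If $k\neq j$ and $l\neq i$, then $[e_{ij},E_{kl}]=0$. Indeed,
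$g\mapsto[g,E_{kl}]$ is a homomorphism on the stabilizer of $E_{kl}$.
For $n\notin\{i,j,k,l\}$, this stabilizer contains $e_{in}$ and $e_{nj}$,
whose commutator is $e_{ij}$.

(ii) Take $m=E_{kl}$ and then $m=E_{li}$ in~\eqref{steinberg}. In view
of~(i), we obtain
\[
[e_{ij},E_{jl}]=[e_{ik},E_{kl}]\quad(l\neq i,j),\qquad
[e_{jk},E_{lj}]=[e_{ik},E_{li}]\quad(l\neq j,k).
\]
Hence, for $i\neq l$, the symbol $[e_{ij},E_{jl}]$ is independent of
$j\neq i$, and the symbol $[e_{kl},E_{ik}]$ is independent of $k\neq l$.
These two symbols are equal: take $i,j,k,l$ distinct and
apply~\eqref{commute} to $e_{ij}$, $e_{kl}$ and $m=E_{jk}$. Call their
common value $s_{il}$.

(iii) There remain the symbols $\tau_{ij}=[e_{ij},E_{ji}]$. Modulo the
span of the $s_{il}$, we have $[e_{ij},m]\equiv m_{ji}\tau_{ij}$ by~(i)
and~(ii). So~\eqref{steinberg} with $m=E_{ki}$ reads
$\tau_{ij}+\tau_{jk}\equiv\tau_{ik}$. For distinct $j,k>1$, this gives
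$\tau_{jk}\equiv\tau_{1j}+\tau_{1k}$ and
$\tau_{j1}\equiv\tau_{jk}+\tau_{1k}$.

Thus $C'$ is spanned over $P$ by the $s_{il}$ and the $\tau_{1j}$. Their
boundaries $E_{il}$ and $E_{11}+E_{jj}+E_{1j}$ are linearly independent
over $P$, which proves the second claim.
\end{proof}

\section{The kernel of linearization}\label{kernel}

Let $Z$ be a connected pointed space with fundamental group $\pi$ and
universal cover $\tilde Z$, and let $F(Z)$ be the fiber of
$\Sigma^\infty_+Z\to\Sigma^\infty_+B\pi$. This map arises from
$\Sigma^\infty_+\tilde Z\to\Sph$ by taking homotopy orbits, so there is a
natural spectral sequence
\[
E^2_{s,t}=H_s(\pi,\pi_t^s(\tilde Z))\Rightarrow\pi_{s+t}F(Z).
\]
The rows $t\leq1$ vanish. By Freudenthal's theorem,
$\pi_tZ\to\pi_t^s(\tilde Z)$ is bijective for $t=2$ and surjective for
$t=3$. It follows that $\pi_qF(Z)=0$ for $q\leq1$, that
$\pi_2Z\to\pi_2F(Z)$ is surjective, and that there is a natural exact
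sequence
\begin{equation}\label{low}
\pi_3Z\to\pi_3F(Z)\to H_1(\pi,\pi_2Z)\to0.
\end{equation}
For example, $F(S^2\times S^1)=\Sigma^\infty S^2\wedge S^1_+$, and the
exterior product $\omega\in\pi_3F(S^2\times S^1)$ of the identity classes
of $S^2$ and $S^1$ maps to a generator of $H_1(\Z,\pi_2S^2)$.

\begin{proposition}\label{generators}
Let $N_q$ be the kernel of $K_q(A)\to K_q(R)$. Then $N_0=N_1=0$, the
group $N_2$ is generated by the classes $u_n$, and the group $N_3$ is
generated by the classes $v_n$ and $w_n$, where $n\in\Z$.
\end{proposition}

\begin{proof}
The first assertion is part of~(a). The classes~\eqref{classes} lie in
the kernel because $B\GL_1(R)$ is aspherical.

Let $Z=B\GL(A)$, so that $\pi_1Z=G$ and $\pi_2Z\cong\pi_3Z\cong M$, and
let $q\in\{2,3\}$. The map $Z\to Z^+\subset\Omega^\infty K(A)$ induces a
homomorphism $\pi_q^s(Z)\to K_q(A)$. It has the section
\[
K_q(A)=\pi_q(Z^+)\to\pi_q^s(Z^+)\cong\pi_q^s(Z).
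\]
By naturality, this section takes $N_q$ into the kernel of
$\pi_q^s(Z)\to\pi_q^s(BG)$. Hence $N_q$ is contained in the image of
$\pi_qF(Z)\to K_q(A)$, and it is enough to show that this image is
generated by the stated classes.

Since $Z^+$ is an $H$-space, the map $\pi_qZ\to K_q(A)$ factors through
the coinvariants $M_G$. These are generated by the matrices $pE_{11}$,
because $E_{ij}=(e_{ij}-1)\cdot E_{jj}$ for $i\neq j$ and the $E_{jj}$
are all conjugate. So the image of $\pi_qZ$ consists of the classes
$\langle a\rangle$ with $a\in\pi_{q-1}A$. It is generated by the $u_n$ if
$q=2$, and by the $v_n$ if $q=3$. This settles the case $q=2$.

For $q=3$ it remains, by~\eqref{low} and Lemma~\ref{diagonal}, to examine
one lift to $\pi_3F(Z)$ of each cycle $[t_i(r),pE_{kk}]$. Represent
$\eta p\in\pi_1A$ and $r$ by pointed maps $S^2\to B\GL_1(A)$ and
$S^1\to B\GL_1(A)$. Put the first in the $k$th diagonal position and the
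second in the $i$th, multiplying them if $i=k$. This defines a map
$f\colon S^2\times S^1\to Z$, and by naturality of~\eqref{low}, the class
$f_*\omega$ lifts the given cycle.

If $i\neq k$, the composite $S^2\times S^1\to Z^+$ is the sum of two maps
which factor through the projections, so $f_*\omega$ maps to zero in
$K_3(A)$. If $i=k$, it maps to $\langle\eta p\rangle\cdot\{r\}$ by~(b).
As $r=\pm x^n$, this is an integral combination of
$\langle\eta p\rangle\cdot\{x\}$ and
$\langle\eta p\rangle\cdot\{-1\}=\langle\eta p\rangle\cdot\eta$. The
former is a sum of classes $w_m$. The latter is represented by a
composite $S^3\to S^2\to Z$, so it is a sum of classes $v_m$.
\end{proof}

\section{The traces of units}\label{traces}

We view $\pi_*A$ as a subring of $\THH_*(A)$, as in~\eqref{THH}.

\begin{proposition}\label{traceformula}
For $a\in\pi_kA$, one has
\[
\tr\langle a\rangle=\begin{cases}
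da+\eta a+a^2&(k=1),\\
da+\eta a&(k=2).
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $X=S^{k+1}$, with identity class $\iota$. Let $y\in\pi_k(\Omega X)$
be adjoint to $\iota$, and let $h\in\pi_{k+1}(\Omega X)$ be adjoint to
the Hopf map if $k=1$ and to its suspension if $k=2$. We use the same
letters for the images of these classes in $LX$. Let $c\in\pi_{k+1}(LX)$
be the inclusion of constant loops. The map $X\to B\GL_1(A)$ representing
$a$ determines a ring map $\phi\colon\Sph[\Omega X]\to A$. It takes the
reduced class $y$ to $(1+a)-1=a$, and $\tr\langle a\rangle=\phi_*c$
by~(c) and naturality of the trace. As $2a=0$, it suffices to prove that
\begin{align}
dy&=\pm c+mh\quad\text{in }\pi_{k+1}^s(LX),\text{ with $m$ odd},
\label{first}\\
h&=\begin{cases}\eta y\pm y^2&(k=1)\\ \eta y&(k=2)\end{cases}
\quad\text{in }\pi_{k+1}^s(\Omega X).\label{second}
\end{align}

Let $\ev\colon LX\to X$ be evaluation at $1$, and let
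$\sigma\colon\pi_*^s(\Omega X)\to\pi_{*+1}^s(X)$ be induced by the counit
$S^1\wedge\Omega X\to X$. By definition, $\sigma(y)=\iota$ and
$\sigma(h)=\eta\iota$. Rotating a based loop $\gamma$ by $z$ and then
evaluating at $1$ gives $\gamma(z)$. Therefore $\ev_*d=\sigma$ on
$\pi_*^s(\Omega X)$.

The stable class $\theta\colon S^1\to S^1_+$ is realized by a map of
spaces after one suspension, since $S^1_+\wedge S^1\simeq S^2\vee S^1$.
So $dy$ is represented by a map of spaces
$S^{k+1}\to S^1_+\wedge S^k\to LX$. The split fibration
$\Omega X\to LX\to X$ shows that $\pi_{k+1}(LX)$ is generated by $c$ and
$h$. Hence $dy=lc+mh$ for some integers $l$ and $m$. Applying $\ev_*$, we
find $l=\pm1$. Constant loops are fixed by rotation, so $dc=0$, and
applying $\ev_*d$ gives
\[
m\eta\iota=\ev_*(ddy)=\eta\,\ev_*(dy)=\eta\iota.
\]
Thus $m$ is odd, which proves~\eqref{first}.

If $k=2$, then $h$ is adjoint to the suspension of the Hopf map, so it is
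the composite of the Hopf map with $y$, and~\eqref{second} follows. Let
$k=1$. The Pontryagin ring $H_*(\Omega S^2)$ is $\Z[y]$, and the kernel
of the Hurewicz map $\pi_2^s(\Omega S^2)\to H_2(\Omega S^2)$ is generated
by $\eta y$. The Hurewicz image of $h$ is $\pm y^2$, because the Hopf map
has Hopf invariant one. So $h=m'\eta y\pm y^2$ for some integer $m'$. The
adjoint of the loop multiplication $\Omega X\times\Omega X\to\Omega X$ is
the sum of the adjoints of the two projections, and both projections
annihilate $y\times y$. Hence $\sigma(y^2)=0$, and
$\eta\iota=\sigma(h)=m'\eta\iota$. Thus $m'$ is odd, which
proves~\eqref{second}.
\end{proof}

\begin{corollary}\label{table}
For every integer $n$,
\begin{align*}
\tr u_n&=\eta^2(x^n+x^{2n})+n\eta x^n\theta,\\
\tr v_n&=\eta^3x^n+n\eta^2x^n\theta,\\
\tr w_n&=\eta^2\big((n+1)x^n+x^{2n}\big)\theta.
\end{align*}
\end{corollary}

\begin{proof}
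The first two formulas follow from Prop.~\ref{traceformula} and
$d(x^n)=nx^n\theta$. For the third, multiply the first by
$\tr\{x\}=\theta$ and use $\theta^2=\eta\theta$.
\end{proof}

\section{The groups $\Wh_q(S^1)$ through degree three}\label{final}

\begin{lemma}\label{onto}
The map $N_q\to\Wh_q(S^1)$ is surjective for $q\leq3$.
\end{lemma}

\begin{proof}
Let $K'(\Sph)$ and $K'(A)$ be the fibers of $K(\Sph)\to K(\Z)$ and
$K(A)\to K(R)$. By~(d), the spectrum $\Wh(S^1)$ is also the cofiber of
$S^1_+\wedge K'(\Sph)\to K'(A)$, as observed in~\cite{H}. By~(a), we have
$K'_{q-2}(\Sph)=0$ for $q\leq3$. So in this range there is an exact
sequence
\[
K'_q(A)\to\Wh_q(S^1)\to K'_{q-1}(\Sph)\to K'_{q-1}(A).
\]
The last map is injective, since $x\mapsto1$ is a retraction of
$\Sph\to A$. Hence the first map is surjective, and it factors through
$N_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
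By Lemma~\ref{onto} and Prop.~\ref{generators}, the groups $\Wh_0(S^1)$
and $\Wh_1(S^1)$ vanish, and the next two are generated by the
classes~\eqref{classes}. By~\eqref{assembly}, the classes $u_0$, $v_0$
and $w_0$ lie in the image of $\alpha$. So $\Wh_2(S^1)$ and $\Wh_3(S^1)$
are vector spaces over $\Z/2\Z$, spanned by the $u_n$, respectively the
$v_n$ and $w_n$, with $n\neq0$.

For $z\in K_q(A)$, write
\[
\tr z=\sum_{n\in\Z}\big(\lambda_n(z)+\mu_n(z)\theta\big)x^n,
\qquad\lambda_n(z)\in\pi_q\Sph,\quad\mu_n(z)\in\pi_{q-1}\Sph.
\]
For $n\neq0$, the homomorphisms $\lambda_n$ and $\mu_n$ vanish on the
image of $\alpha$, by~\eqref{assembly} and~(b). For $q\leq3$,
Lemma~\ref{onto} shows that $\Wh_q(S^1)$ is the quotient of $K_q(A)$ by
this image, so they are defined on $\Wh_q(S^1)$. On $\Wh_3(S^1)$, the
map $\lambda_n$ takes values in $\{0,\eta^3\}$ by Cor.~\ref{table}. Both
this group and $\pi_2\Sph$ have order two, and so are uniquely isomorphic
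to $\Z/2\Z$.

Let $V$ be the vector space over $\Z/2\Z$ with basis $\varepsilon_n$,
$n\neq0$, and let $V'\subset V$ be spanned by the $\varepsilon_n$ with
$n$ even. We obtain canonical homomorphisms
\begin{align*}
\Phi_2&\colon\Wh_2(S^1)\to V',&
\Phi_2(z)&=\sum_{n\neq0\text{ even}}\lambda_n(z)\varepsilon_n,\\
\Phi_3&\colon\Wh_3(S^1)\to V\oplus V',&
\Phi_3(z)&=\Big(\sum_{n\neq0}\lambda_n(z)\varepsilon_n,\
\sum_{n\neq0\text{ even}}\mu_n(z)\varepsilon_n\Big).
\end{align*}
Writing $n=2^rj$ with $j$ odd identifies their targets with the groups in
the theorem.

For $n\neq0$, put $\beta_n=(n+1)\varepsilon_n+\varepsilon_{2n}\in V'$.
For each odd $j$, the sequence $\beta_j,\beta_{2j},\beta_{4j},\dots$ is
\[
\varepsilon_{2j},\quad\varepsilon_{2j}+\varepsilon_{4j},\quad
\varepsilon_{4j}+\varepsilon_{8j},\quad\dots,
\]
so the $\beta_n$ form a basis of $V'$. By Cor.~\ref{table},
\[
\Phi_2(u_n)=\beta_n,\qquad
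\Phi_3(v_n)=(\varepsilon_n,0),\qquad
\Phi_3(w_n)=(0,\beta_n).
\]
Thus $\Phi_2$ and $\Phi_3$ each carry a spanning family to a basis. They
are therefore isomorphisms, and the classes~\eqref{classes} with $n\neq0$
are bases of $\Wh_2(S^1)$ and $\Wh_3(S^1)$.
\end{proof}

\end{document}
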